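\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\pr}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The diameter of randomly twisted hypercubes via the birthday paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The random twisted hypercube $\bG_n$ consists of two arbitrarily coupled samples of $\bG_{n-1}$, joined by a uniformly random perfect matching.
  Arag\~ao, Collares, Dahia and Marciano proved that its diameter is $(1+o(1))n/\log_2 n$ with high probability.
  We deduce this from a single elementary lemma about two walks and the birthday paradox.
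  The argument also gives the sharper estimate
  \[\diam(\bG_n)=\frac{n}{\log_2 n}+O\left(\frac{n}{(\log_2 n)^2}\right).\]
\end{abstract}

\maketitle

\section{Introduction}

The random twisted hypercube $\bG_n$ is an $n$-regular graph on $2^n$ vertices.
One starts from a single edge $\bG_1$, and obtains $\bG_n$ by joining two samples of $\bG_{n-1}$, its \emph{halves}, with a uniformly random perfect matching.
This matching is independent of the halves, but the halves may depend on each other in any way.
Dudek, P\'erez-Gim\'enez, Pra{\l}at, Qi, West and Zhu~\cite{DPPQWZ} studied the case of independent halves.
The general model is due to Benjamini, Dikstein, Gross and Zhukovskii~\cite{BDGZ}, who call the case of identical halves the \emph{duplicube}.

Throughout, $\log$ stands for $\log_2$.
Counting vertices shows that $\diam(\bG_n)\geq (n-1)/\log n$, and this bound is typically attained up to an additive error of $O(n/(\log n)^2)$ both for independent halves~\cite{DPPQWZ} and for the duplicube~\cite{BDGZ}.
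Benjamini et al.\ asked whether the diameter is asymptotic to $n/\log n$ for every joint distribution.
Arag\~ao, Collares, Dahia and Marciano~\cite{ACDM} showed that it is, with error $O(n\log\log n/(\log n)^2)$.
The purpose of this note is to give a simpler proof of their theorem, which also recovers the error term of the two special cases.

\begin{thm}\label{thm:diam}
  For every choice of the joint distributions, with high probability as $n\to\infty$,
  \[\diam(\bG_n)=\frac{n}{\log n}+O\left(\frac{n}{(\log n)^2}\right).\]
  In particular, $\diam(\bG_n)=(1+o(1))n/\log n$ with high probability.
\end{thm}

The proof in~\cite{ACDM} steers a path through smaller and smaller subcubes.
It combines a lower bound on balls of slowly growing radius, a quasirandomness property of all subcubes of dimension at least $n/(\log n)^2$, an iteration over these dimensions, and a greedy algorithm for the remaining ones.
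We shall need none of these, and will only ever look at how $\bG_n$ splits into its two halves.

Here is the idea.
Colour each edge by the step of the construction that created it, and consider walks that use only large colours and repeat none of them.
Two such walks from the same vertex are exponentially unlikely to have the same endpoint (Lemma~\ref{lem:walks}).
This is a statement about just one pair of walks, so it can be proved by induction, one half at a time, whatever the joint distribution.
By Markov's inequality, most vertices therefore reach $n2^{n/2}$ vertices of their own half in about $n/(2\log n)$ steps.
The last matching does the rest: it puts every vertex within two steps of such a vertex and, by the birthday paradox, it joins the sets reached from any two of them in opposite halves.

Growing a set around each endpoint until the two sets are joined is a classical strategy for random graphs; see~\cite{BC,BF}.
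In their work on the mixing time for independent halves, Baran and \v{S}arkovi\'c~\cite{BS} likewise explore around typical vertices along large colours, connect through the last matching, and then pass from most vertices to all.
Treating walks as words in random permutations goes back at least to Broder and Shamir~\cite{BrS}, and cycles of bounded length in $\bG_n$ were counted in~\cite{BDGZ}.
The closest precedent for our lemma is the observation in~\cite[Lemma~2.2]{ACDM} that distinct walks from a vertex with \emph{decreasing} colours never share an endpoint.
Allowing the colours to come in any order supplies enough walks to make iteration unnecessary.

\section{The proof}

We take $V(\bG_n)=\{0,1\}^n$ and $\bG_1=K_2$.
For $n\geq 2$, split the vertex set into $V_0$ and $V_1$ according to the last coordinate, and identify each part with $\{0,1\}^{n-1}$.
The halves of $\bG_n$ are graphs on $V_0$ and $V_1$, each distributed as $\bG_{n-1}$, with an arbitrary joint distribution.
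The other edges of $\bG_n$ form a uniformly random perfect matching $M_n$ between $V_0$ and $V_1$, independent of the pair of halves.

The \emph{colour} of an edge is the last coordinate in which its endpoints differ.
Thus $M_n$ is the set of edges of colour $n$ and, by induction, each of the colours $1,\ldots,n$ forms a perfect matching.
By a \emph{word} we mean a possibly empty sequence of \emph{distinct} colours.
Given a vertex $v$ and a word $w$, we write $vw$ for the endpoint of the walk that starts at $v$ and follows the colours of $w$ from left to right.
Note that $v\mapsto vw$ is a permutation of the vertices.
If $w$ avoids the colour $n$, then it permutes each half, in a way that depends only on that half.

\begin{lem}\label{lem:walks}
  Let $1\leq \ell\leq n$, and let $w\neq w'$ be words with colours in $\{\ell+1,\ldots,n\}$.
  Then, for every $v\in V(\bG_n)$,
  \[\pr(vw=vw')\leq (n-\ell)\,2^{1-\ell}.\]
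\end{lem}

\begin{proof}
  We use induction on $n$.
  For $n=\ell$ only the empty word is available, and there is nothing to prove.
  Let $n>\ell$, and let $p=(n-1-\ell)2^{1-\ell}$ be the bound for $\bG_{n-1}$.
  If neither word contains $n$, we apply the induction hypothesis to the half containing $v$.
  If exactly one does, then $vw$ and $vw'$ lie in different halves.
  So we may write $w=anb$ and $w'=a'nb'$, where the words $a,b,a',b'$ avoid $n$.
  Let $x=van$ and $x'=va'n$, so that $vw=xb$ and $vw'=x'b'$.

  If $a=a'$, then $x=x'$ and $b\neq b'$.
  The vertex $x$ is uniformly distributed in the half not containing $v$, and is independent of the graph on that half.
  Hence $\pr(xb=xb')\leq p$ by induction.

  If $a\neq a'$, then $\pr(va=va')\leq p$ by induction.
  Reveal both halves, suppose that $va\neq va'$, and reveal $x$.
  Now $x'$ is uniformly distributed over $2^{n-1}-1$ vertices, and at most one of these is sent to $xb$ by the permutation $b'$.
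  Therefore
  \[\pr(vw=vw')\leq p+\frac{1}{2^{n-1}-1}\leq p+2^{1-\ell},\]
  which completes the induction.
\end{proof}

Each use of the induction hypothesis concerned a single half, which is why the joint distribution played no role.

Set $N=2^{n-1}$.
If $A$ and $B$ are fixed sets of vertices in opposite halves, then revealing the partners of the vertices of $A$ one by one gives the standard bound
\begin{equation}\label{eq:hit}
  \pr\big(M_n\text{ has no edge between $A$ and $B$}\big)\leq\left(1-\frac{|B|}{N}\right)^{|A|}.
\end{equation}
This is all we need to deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
  Let $n$ be large.
  A ball of radius $d$ has at most $1+n+\cdots+n^d\leq 2n^d$ vertices, so $\diam(\bG_n)\geq(n-1)/\log n$, as in~\cite{BDGZ}.
  For the upper bound, set
  \[\ell=\lceil 2n/3\rceil,\qquad s=\lceil n2^{n/2}\rceil\qquad\text{and}\qquad r=\left\lceil\frac{\log(2s)}{\log(n/4)}\right\rceil=\frac{n}{2\log n}+O\left(\frac{n}{(\log n)^2}\right).\]
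  Since $n-1-\ell-r\geq n/4$, there are at least $(n/4)^r\geq 2s$ words of length $r$ with colours in $\{\ell+1,\ldots,n-1\}$.
  Fix a set $W$ of exactly $2s$ of them, and let $R(v)=\{vw:w\in W\}$.
  This set lies in the half containing $v$ and is determined by that half.
  Call $v$ \emph{good} if $|R(v)|\geq s$.

  If $v$ is not good, then $vw=vw'$ for more than $s$ pairs $\{w,w'\}$ of distinct words in $W$.
  By Lemma~\ref{lem:walks} and Markov's inequality, this has probability at most
  \[\frac1s\binom{2s}{2}\,n\,2^{1-\ell}\leq 4ns\,2^{-\ell}=O\big(n^22^{-n/6}\big).\]
  The expected number of vertices that are not good is thus $o(N)$, and so with high probability each half has at least $3N/4$ good vertices.

  Condition on any pair of halves with this property, so that only $M_n$ is random.
  We claim that, with high probability,
  \begin{enumerate}
    \item[(a)] every vertex is within distance $2$ of a good vertex in the opposite half;
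    \item[(b)] any two good vertices in opposite halves are at distance at most $2r+1$.
  \end{enumerate}
  For (a), let $A$ consist of a given vertex and its $n-1$ neighbours in its own half, and let $B$ be the set of good vertices in the other half.
  The bound in~\eqref{eq:hit} is then at most $4^{-n}$.
  For (b), let $A=R(x)$ and $B=R(y)$, where $x\in V_0$ and $y\in V_1$ are good.
  The bound in~\eqref{eq:hit} is now at most $e^{-s^2/N}\leq e^{-2n^2}$.
  Since $2^n\cdot4^{-n}+4^n\cdot e^{-2n^2}=o(1)$, a union bound proves the claim.

  By (a) and (b), any two vertices in opposite halves are at distance at most $2+(2r+1)+2$.
  Two vertices in the same half need at most one more edge, from $M_n$.
  Hence $\diam(\bG_n)\leq 2r+6$, and the theorem follows.
\end{proof}

\begin{remark}
  Explicitly, we have shown that
  \[\frac{n-1}{\log n}\leq\diam(\bG_n)\leq\frac{n}{\log n-2}+11\]
  with probability $1-O(n^22^{-n/6})$, uniformly over all joint distributions.
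  The argument of~\cite{ACDM} has a larger error term in the diameter, but a superexponentially small failure probability.
\end{remark}

\end{document}
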